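\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\eqdef}{\triangleq}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\Div}{\mathsf{D}}
\newcommand{\etaKL}{\eta_{\rm KL}}
\newcommand{\etaTV}{\eta_{\rm TV}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\perc}{\mathrm{perc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\BSC}{\mathsf{BSC}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the percolation bound\\ for strong data-processing inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keep each node of a Bayesian network independently, with probability equal to the
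contraction coefficient of its channel. Polyanskiy and Wu showed that the end-to-end
contraction coefficient is at most the probability that the source remains connected to the
sinks, and that it obeys a sharper node-by-node recursion. For Kullback--Leibler divergence
their proof passes through mutual information. For total variation it rests on a
simultaneously maximal coupling.

This note proves both theorems at once, in about a page, from the definition of the
contraction coefficient. A single-channel inequality is first extended to measures of unequal
mass. Summing it gives the recursion, and a backward search from the sinks gives the
percolation bound. No auxiliary random variable, coupling or conditional distribution is
needed, and the argument extends to arbitrary measurable alphabets. We also shorten the proof
of the non-linear version for $F_I$-curves.
\end{abstract}

\tableofcontents

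\section{Introduction}

Two hypotheses about the input of a noisy channel become harder to tell apart at its output.
Since the work of Dobrushin~\cite{Dob56} this effect has been measured by contraction
coefficients. We will be concerned with two of them, those of the Kullback--Leibler (KL)
divergence and of the total variation:
\begin{equation}\label{eq:div}
 D(P\|Q)\eqdef\sum_z P(z)\log\frac{P(z)}{Q(z)},\qquad
 \TV(P,Q)\eqdef\frac12\sum_z|P(z)-Q(z)|.
\end{equation}
Let $\Div$ stand for either quantity. A channel $K$ maps an input distribution $P$ to an output
distribution $KP$, and its contraction coefficient is
\begin{equation}\label{eq:eta}
 \eta(K)\eqdef\sup_{P,Q:\ 0<\Div(P,Q)<\infty}\frac{\Div(KP,KQ)}{\Div(P,Q)},
\end{equation}
with $\sup\emptyset=0$. The data-processing inequality gives $\eta(K)\le1$, and the bound
$\Div(KP,KQ)\le\eta(K)\Div(P,Q)$ is called a \emph{strong data-processing inequality} (SDPI).

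When channels are wired into a network, one wants an SDPI for the whole in terms of the SDPIs
of the parts. Building on Evans and Schulman~\cite{ES99}, Polyanskiy and
Wu~\cite[Theorems 5 and 8]{PW17} obtained a recursion that strips off the last node, and from it
a bound by a site percolation probability. They needed a separate argument for each divergence.
\begin{enumerate}
\item For KL divergence, they first show that $\eta$ is also the best constant in
$I(U;Y)\le\eta I(U;X)$ over Markov chains $U\to X\to Y$ \cite[Theorem 4]{PW17}. They then apply
this inequality conditionally on the other observed nodes. The method reappears
in~\cite{PW20} and in the textbook~\cite[Chapter 33]{PW25}.
\item Total variation has no chain rule. Here they use Dobrushin's two-point formula for
$\eta$ and a coupling that is maximal for a pair of random variables and for one of its
components at the same time. Such a coupling is due to Goldstein~\cite{Gol79}, and is derived
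in~\cite[Lemma 22]{PW17} from Kantorovich duality. Makur and Singh~\cite{MS23} follow a similar
route for Doeblin coefficients.
\end{enumerate}

The purpose of this note is to replace both arguments by one that needs none of these tools.
We cut each joint distribution into slices, one for each value of the other observed nodes,
and \emph{do not renormalize the slices}. Both sums in~\eqref{eq:div} are additive over slices,
so no chain rule for the joint distributions is required. What remains is an SDPI for two
measures of different total mass, which takes one line of computation for each divergence.

The ingredients have precedents. The idea of stripping off the last node belongs
to~\cite{ES99,PW17}, and our backward search is the induction of~\cite{PW17} unrolled. The total
variation case of Lemma~\ref{lmm:mass} is a classical inequality for ergodicity coefficients
(see, e.g.,~\cite{CIR93}). The one-node inequality~\eqref{eq:step} has recently been studied
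by Hirche, George, Nuradha and Wilde~\cite{HGNW26}, who call its best constant a conditional
contraction coefficient. For classical side information they identify it with the usual
coefficient under a direct-sum hypothesis on the divergence, and for the trace distance they
reduce it to orthogonal states. A R\'enyi version is~\cite[Lemma 8]{VEG26}. Finally, the
percolation bound for total variation, as opposed to the recursion, can also be obtained by
coupling node by node as in disagreement percolation~\cite{BM94}.

Our contribution is thus the common proof. The saving is largest for total variation, where
the couplings disappear altogether. For KL divergence alone it is more modest: the detour
through mutual information is removed, but the identity used on each slice is still the one
behind the chain rule.

\paragraph{Organization}
Section~\ref{sec:single} proves the single-channel inequality and Section~\ref{sec:net} the
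network theorem. These two sections contain the whole argument and use no outside result
except the ordinary data-processing inequality. Section~\ref{sec:fi} treats $F_I$-curves.
Alphabets are finite, as in~\cite{PW17}, until Appendix~\ref{app:general} lifts this
restriction.

\paragraph{Notation}
Capital letters $P,Q$ denote probability distributions. Lower-case $p,q$ denote finite
non-negative measures, with total masses $|p|,|q|$. We apply~\eqref{eq:div} to such measures
without change, with $0\log\frac0b=0$ for $b\ge0$ and $a\log\frac a0=\infty$ for $a>0$. A
non-negative number is regarded as a measure on one point, so that $D(a\|b)=a\log\frac ab$ and
$\TV(a,b)=\frac12|a-b|$. Channels act on measures linearly: $(Kp)(w)\eqdef\sum_zK(w|z)p(z)$.

\section{SDPI for measures of unequal mass}\label{sec:single}

A channel preserves total mass, so the part of the divergence that comes from $|p|\ne|q|$
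cannot contract. The rest contracts at the usual rate.

\begin{lemma}\label{lmm:mass}
Let $\Div$ be the KL divergence or the total variation, and let $\eta=\eta(K)$. Whenever
$\Div(p,q)<\infty$,
\begin{equation}\label{eq:mass}
 \Div(Kp,Kq)\le\eta\,\Div(p,q)+(1-\eta)\,\Div(|p|,|q|).
\end{equation}
\end{lemma}

\begin{proof}
\emph{KL divergence.} If $p=0$, every term vanishes. Otherwise $q\ne0$ as well, and we write
$p=aP$, $q=bQ$ with $a,b>0$. Since $D(p\|q)=a\log\frac ab+aD(P\|Q)$,
\[
 D(Kp\|Kq)=a\log\frac ab+aD(KP\|KQ)
 \le a\log\frac ab+\eta aD(P\|Q)
 =\eta D(p\|q)+(1-\eta)\,a\log\frac ab.
\]

\emph{Total variation.} Every term depends only on $p-q$. After subtracting $\min(p,q)$ from
both measures we may therefore assume that their supports are disjoint. By symmetry, let
$a\eqdef|p|\ge b\eqdef|q|$. If $b=0$, all three distances equal $a/2$. Otherwise write $p=aP$,
$q=bQ$. Since $Kp-Kq=(a-b)KP+b(KP-KQ)$,
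\[
 \TV(Kp,Kq)\le\frac{a-b}2+\eta b=\eta\,\frac{a+b}2+(1-\eta)\,\frac{a-b}2 .
\]
This is~\eqref{eq:mass}, because disjointness gives $\TV(p,q)=(a+b)/2$.
\end{proof}

\begin{remark}
The right-hand side of~\eqref{eq:mass} is exactly the divergence at the output of an erasure
channel with erasure probability $1-\eta$. The lemma thus extends the comparison with erasure
channels in~\cite[Section 6]{PW17} to unequal masses and to total variation.
\end{remark}

\section{Contraction of divergence and total variation in networks}\label{sec:net}

Consider a directed acyclic graph on the nodes $0,1,\dots,n$, numbered so that every edge goes
from a smaller node to a larger one. Node $0$ is the source and carries the input $Y_0=X$; we
also call this node $X$. The variables $Y_1,\dots,Y_n$ are generated in order, $Y_v$ being drawn
from a fixed channel $K_v$ applied to the values $Y_{\pa(v)}$ at the parents of $v$. A node other
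than the source may have no parents, in which case $K_v$ is just a distribution. For a set of
nodes $V$, let $P_{V|X}$ be the resulting channel from $X$ to $Y_V=(Y_v)_{v\in V}$. We write $W>V$
if the node $W$ is larger than every element of $V$.

Put $\eta_v\eqdef\eta(K_v)$. In the associated \emph{site percolation}, the source is always
kept, and each node $v\ge1$ is kept independently with probability $\eta_v$. A node is
\emph{reached} if some directed path leads to it from $X$ and all nodes on that path, endpoints
included, are kept. Let $\perc(V)$ be the probability that $V$ contains a reached node.

\begin{theorem}[{\cite[Theorems 5 and 8]{PW17}}]\label{th:main}
Let $\eta$ be the contraction coefficient of the KL divergence or of the total variation. For
every set of nodes $V$ and every node $W\ne X$ with $W>V$,
\begin{equation}\label{eq:rec}
 \eta(P_{V,W|X})\le\eta_W\,\eta(P_{V,\pa(W)|X})+(1-\eta_W)\,\eta(P_{V|X}).
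\end{equation}
Moreover, for every set of nodes $V$,
\begin{equation}\label{eq:perc}
 \eta(P_{V|X})\le\perc(V).
\end{equation}
In particular, $\eta(P_{V|X})<1$ if $X\notin V$ and $\eta_v<1$ for all $v\in V$.
\end{theorem}

\begin{proof}
Fix inputs $P_X,Q_X$ with $0<\Div(P_X,Q_X)<\infty$, and let $P,Q$ be the laws they induce on the
network. For a set of nodes $S$ put $d(S)\eqdef\Div(P_{Y_S},Q_{Y_S})$. Then $d(\emptyset)=0$, and
$d(S)\le d(\{X\})<\infty$ by data processing.

For each value $y$ of $Y_V$, define the slice
\[
 p_y(z)\eqdef P[Y_V=y,\ Y_{\pa(W)}=z],
\]
and define $q_y$ from $Q$ in the same way. Then $|p_y|=P[Y_V=y]$. Since $W>V$, we also have
$(K_Wp_y)(w)=P[Y_V=y,\ Y_W=w]$, and likewise for $q_y$. Apply Lemma~\ref{lmm:mass} to
$K_W,p_y,q_y$ and sum over $y$:
\begin{equation}\label{eq:step}
 d(V\cup\{W\})\le\eta_W\,d(V\cup\pa(W))+(1-\eta_W)\,d(V).
\end{equation}
Dividing by $d(\{X\})$ and taking the supremum over the inputs gives~\eqref{eq:rec}.

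For~\eqref{eq:perc} we search backward from $V$. Let $S_n=V$ and, for $k=n,\dots,1$,
\[
 S_{k-1}\eqdef
 \begin{cases}
  (S_k\setminus\{k\})\cup\pa(k), & \text{if $k\in S_k$ and $k$ is kept},\\
  S_k\setminus\{k\}, & \text{otherwise}.
 \end{cases}
\]
The set $S_k$ lies in $\{0,\dots,k\}$ and is independent of whether $k$ is kept. Hence
$d(S_k)\le\EE[d(S_{k-1})\,|\,S_k]$: this is~\eqref{eq:step} with $W=k$ if $k\in S_k$, and is
trivial otherwise. Next, $k$ is reached exactly when it is kept and has a reached parent, so
$S_{k-1}$ contains a reached node exactly when $S_k$ does. Therefore $S_0$ equals $\{X\}$ with
probability $\perc(V)$ and is empty otherwise. Altogether,
\[
 d(V)\le\EE[d(S_0)]=\perc(V)\,d(\{X\}),
\]
which is~\eqref{eq:perc}. Finally, if $X\notin V$, then with probability
$\prod_{v\in V}(1-\eta_v)$ no node of $V$ is kept. This gives the last claim.
\end{proof}

\begin{remark}
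The mutual information form of the theorem is a consequence. Given $U\to X\to Y_V$ with
$I(U;X)<\infty$, apply~\eqref{eq:perc} for KL divergence to the inputs $P_{X|U=u}$ and $P_X$, and
average over $u$. The result is $I(U;Y_V)\le\perc(V)\,I(U;X)$.
\end{remark}

\begin{remark}
Suppose that there are several sources, with an arbitrary joint law under each hypothesis.
Number them first and stop the search when only sources remain. The same proof gives
$d(V)\le\EE[d(S)]$, where $S$ is the random set of sources joined to $V$ by a path of kept nodes.
For a memoryless channel this is the divergence form of Samorodnitsky's
inequality~\cite{Sam15} given in~\cite[Section 6.2]{PW17}, together with its analogue for total
variation.
\end{remark}

\paragraph{A counterexample on the BSC}
Lemma~\ref{lmm:mass} is the only step that treats the two divergences differently. Some such
step is necessary, because Theorem~\ref{th:main} does not hold for every $f$-divergence
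(compare~\cite[Proposition 10]{HGNW26}). Let a binary source feed two copies of the binary
symmetric channel $\BSC(\delta)$ with $0<\delta<\frac12$. Consider
$E_\gamma(P,Q)\eqdef\sum_z(P(z)-\gamma Q(z))_+$ with $\gamma=(1-\delta)/\delta$. Likelihood ratios
at the output of one copy never exceed $\gamma$, so both nodes have coefficient $0$, and the
percolation probability of the pair is $0$. Yet the inputs $X=0$ and $X=1$ give joint outputs
with $E_\gamma\ge(1-\delta)^2-\gamma\delta^2=(1-\delta)(1-2\delta)>0$.

\section{$F_I$-curves in networks}\label{sec:fi}

The $F_I$-curve of a channel from $X$ to $Y$ is
\[
 F(t)\eqdef\sup\{I(U;Y):\ I(U;X)\le t,\ U\to X\to Y\},\qquad t\ge0,
\]
and $F^c$ denotes its upper concave envelope. Data processing gives $0\le F\le F^c\le\id$. We
write $F_{V|X}$ for the curve of $P_{V|X}$ and $F_W$ for that of $K_W$.

Mutual information is part of the definition here, and we keep the conditioning step
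of~\cite{PW17}. The simplification is to replace $F_W^c$ by its supporting lines, which makes
separate proofs of monotonicity and concavity unnecessary.

\begin{theorem}[{\cite[Theorem 11]{PW17}}]\label{th:fi}
For $W\ne X$ with $W>V$,
\begin{align}
 F_{V,W|X}&\le F_{V|X}+F_W^c\circ(F_{V,\pa(W)|X}-F_{V|X}),\label{eq:fi}\\
 F^c_{V,W|X}&\le F^c_{V|X}+F_W^c\circ(F^c_{V,\pa(W)|X}-F^c_{V|X}).\label{eq:fic}
\end{align}
The bound in~\eqref{eq:fic} is a concave, nondecreasing function lying between $0$ and $\id$.
\end{theorem}

\begin{proof}
Let $\calL$ be the set of pairs $(s,c)\in[0,1]\times[0,\infty)$ such that $F_W(t)\le st+c$ for all
$t\ge0$. Each such line lies above $F_W^c$. Since $0\le F_W^c\le\id$ on $[0,\infty)$, a supporting
line of $F_W^c$ at any $t>0$ belongs to $\calL$, and $(1,0)\in\calL$ touches $F_W^c$ at $t=0$. Thus
\begin{equation}\label{eq:lines}
 a+F_W^c(b-a)=\min_{(s,c)\in\calL}\{(1-s)a+sb+c\},\qquad 0\le a\le b.
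\end{equation}

Fix $(s,c)\in\calL$, and let $U$ depend on the network only through $X$. Given $Y_V=y$, the chain
$U\to Y_{\pa(W)}\to Y_W$ is Markov and its second step is $K_W$. Averaging over $y$ gives
$I(U;Y_W|Y_V)\le sI(U;Y_{\pa(W)}|Y_V)+c$. By the chain rule,
\[
 I(U;Y_V,Y_W)\le(1-s)I(U;Y_V)+sI(U;Y_V,Y_{\pa(W)})+c .
\]
Both weights are non-negative, so
\[
 F_{V,W|X}\le(1-s)F_{V|X}+sF_{V,\pa(W)|X}+c\le(1-s)F^c_{V|X}+sF^c_{V,\pa(W)|X}+c .
\]
The last expression is concave, hence also bounds $F^c_{V,W|X}$. Now minimize over $\calL$.
Since $F_{V|X}\le F_{V,\pa(W)|X}$, and likewise for the envelopes, \eqref{eq:lines} applies and
yields~\eqref{eq:fi} and~\eqref{eq:fic}.

The bound in~\eqref{eq:fic} is a minimum of non-negative concave functions on $[0,\infty)$. It is
therefore non-negative and concave, and consequently nondecreasing. The choice $(s,c)=(1,0)$
shows that it is at most $\id$.
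\end{proof}

\appendix

\section{Networks on general spaces}\label{app:general}

We show that Theorem~\ref{th:main} holds when the alphabets are arbitrary measurable spaces and
the $K_v$ are Markov kernels. For finite measures, set
$D(p\|q)=\int\log\frac{dp}{dq}\,dp$ if $p\ll q$ and $D(p\|q)=\infty$ otherwise, and set
$\TV(p,q)=\frac12\int|dp-dq|$. The proof of Lemma~\ref{lmm:mass} is unchanged, with ``mutually
singular'' in place of ``disjoint supports''. The backward search uses only~\eqref{eq:step}, so
it suffices to prove that inequality.

We use the following standard fact. If an algebra $\mathcal A$ generates the $\sigma$-algebra on
which $P$ and $Q$ are defined, then
\begin{equation}\label{eq:part}
 \Div(P,Q)=\sup\sum_j\Div(P[E_j],Q[E_j]),
\end{equation}
where the supremum is over finite partitions $\{E_j\}\subset\mathcal A$. For KL divergence
see~\cite[Section 2.4]{Pin64}. For total variation, approximate a Hahn set of $P-Q$ in
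$(P+Q)$-measure by sets from $\mathcal A$.

Let $\{A_i\}$ be a finite measurable partition of the alphabet of $Y_V$, and let $J$ be the index
of the cell containing $Y_V$. Define the slices $p_i\eqdef P[J=i,\ Y_{\pa(W)}\in\cdot\,]$, and
$q_i$ similarly. As before, $|p_i|=P[J=i]$ and $K_Wp_i=P[J=i,\ Y_W\in\cdot\,]$. Summing
Lemma~\ref{lmm:mass} over $i$ and then using data processing,
\begin{align*}
 \Div(P_{J,Y_W},Q_{J,Y_W})
 &\le\eta_W\,\Div(P_{J,Y_{\pa(W)}},Q_{J,Y_{\pa(W)}})+(1-\eta_W)\,\Div(P_J,Q_J)\\
 &\le\eta_W\,d(V\cup\pa(W))+(1-\eta_W)\,d(V).
\end{align*}
Take $\mathcal A$ to be the algebra of finite unions of measurable rectangles in the alphabet of
$(Y_V,Y_W)$. For any finite partition from $\mathcal A$, the cell containing $(Y_V,Y_W)$ is a
function of $(J,Y_W)$ for a suitable choice of $\{A_i\}$. By data processing
and~\eqref{eq:part}, the supremum of the left-hand side over $\{A_i\}$ is therefore
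$d(V\cup\{W\})$. This proves~\eqref{eq:step}.

\begin{thebibliography}{HGNW26}

\bibitem[BM94]{BM94}
J.~van den Berg and C.~Maes.
\newblock Disagreement percolation in the study of Markov fields.
\newblock {\em Ann. Probab.}, 22(2):749--763, 1994.

\bibitem[CIR+93]{CIR93}
J.~E. Cohen, Y.~Iwasa, Gh.~Rautu, M.~B. Ruskai, E.~Seneta, and Gh.~Zbaganu.
\newblock Relative entropy under mappings by stochastic matrices.
\newblock {\em Linear Algebra Appl.}, 179:211--235, 1993.

\bibitem[Dob56]{Dob56}
R.~L. Dobrushin.
\newblock Central limit theorem for nonstationary Markov chains. I.
\newblock {\em Theory Probab. Appl.}, 1(1):65--80, 1956.

\bibitem[ES99]{ES99}
W.~S. Evans and L.~J. Schulman.
\newblock Signal propagation and noisy circuits.
\newblock {\em IEEE Trans. Inf. Theory}, 45(7):2367--2373, 1999.

\bibitem[Gol79]{Gol79}
S.~Goldstein.
\newblock Maximal coupling.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 46(2):193--204, 1979.

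\bibitem[HGNW26]{HGNW26}
C.~Hirche, I.~George, T.~Nuradha, and M.~M. Wilde.
\newblock Conditional contraction coefficients and their applications to quantum networks.
\newblock arXiv:2608.27171, 2026.

\bibitem[MS23]{MS23}
A.~Makur and J.~Singh.
\newblock Doeblin coefficients and related measures.
\newblock arXiv:2309.08475, 2023.

\bibitem[Pin64]{Pin64}
M.~S. Pinsker.
\newblock {\em Information and Information Stability of Random Variables and Processes}.
\newblock Holden-Day, San Francisco, 1964.

\bibitem[PW17]{PW17}
Y.~Polyanskiy and Y.~Wu.
\newblock Strong data-processing inequalities for channels and Bayesian networks.
\newblock In {\em Convexity and Concentration}, IMA Vol. Math. Appl. 161, pages 211--249.
Springer, 2017. arXiv:1508.06025.

\bibitem[PW20]{PW20}
Y.~Polyanskiy and Y.~Wu.
\newblock Application of the information-percolation method to reconstruction problems on graphs.
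\newblock {\em Math. Stat. Learn.}, 2(1):1--24, 2020. arXiv:1806.04195.

\bibitem[PW25]{PW25}
Y.~Polyanskiy and Y.~Wu.
\newblock {\em Information Theory: From Coding to Learning}.
\newblock Cambridge University Press, 2025.

\bibitem[Sam15]{Sam15}
A.~Samorodnitsky.
\newblock On the entropy of a noisy function.
\newblock arXiv:1508.01464, 2015.

\bibitem[VEG26]{VEG26}
A.~Vandenbroucque, A.~R. Esposito, and M.~Gastpar.
\newblock Contraction of R\'enyi divergences for discrete channels.
\newblock arXiv:2609.34570, 2026.

\end{thebibliography}

\end{document}
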